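\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Space, Passes, and Advantage for Parity in Permutation Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman and Zamir proved that computing the parity of a permutation of $[n]$ in $p$ streaming passes, with constant error, requires $\Omega(n/p)$ bits. We determine how well parity can be predicted with less space. If the memory has $s\ge\log n+3$ bits and $K=n/(ps)\ge2$, then the best possible advantage over a random guess is
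\[
        \bigl(\Theta(K\log K)\bigr)^{-n/4}.
\]
This holds for worst-case and for uniformly random permutations, and for classical and for quantum memory. The main tool is an isoperimetric inequality for operators on the exterior algebra, which is optimal up to a constant factor.
We also give explicit constants for the bounded-error problem: one pass requires $0.13n$ bits, and $0.46n$ bits suffice.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that the values $\pi_1,\ldots,\pi_n$ of a permutation of $[n]$ are shown, in order, to an algorithm with a small memory. The algorithm may read the sequence several times, and must then report $\sgn(\pi)=(-1)^{\inv(\pi)}$, where $\inv(\pi)$ is the number of pairs $i<j$ with $\pi_i>\pi_j$.

Ajtai, Jayram, Kumar, and Sivakumar~\cite{AJKS} showed that computing $\inv(\pi)$ exactly takes linear space. Berendsohn~\cite{Berendsohn} asked about its parity, noting that two players who share the permutation can find the parity with one bit of communication. Braverman and Zamir~\cite{BZ} answered the question by using three players. Applying a theorem of Bhangale, Braverman, Khot, Liu, and Minzer~\cite{BBKLM}, they proved that a $p$-pass algorithm with error $1/3$ needs $\Omega(n/p)$ bits. They also gave algorithms using $n+1$ bits in one pass and $O(n/p+\log n)$ bits in $p$ passes.

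The \emph{advantage} of an algorithm is the probability that it is right minus the probability that it is wrong. For $p$ passes and $s$ bits, the proof in~\cite{BZ} bounds the advantage by $2^{3ps-\Omega(n)}$, with an unspecified constant. No three-player argument can give a bound smaller than $2^{-O(n)}$, since the players can guess how the values are divided among them. This leaves two questions. What is the true advantage when $ps$ is much smaller than $n$? And what is the constant in front of $n$ for bounded error?

We answer the first question, and give explicit upper and lower bounds for the second.

\subsection{The optimal advantage}

Write $\Adv(n,p,s)$ for the largest advantage of a $p$-pass, $s$-bit algorithm on a uniformly random permutation. It is also the largest advantage that a randomized algorithm can guarantee on every input; see Section~\ref{sec:preliminaries}. Our main result determines it, up to the constant in the base, whenever the memory can hold an input value and a few more bits.

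\begin{theorem}[Optimal advantage]
\label{thm:main}
Let $s\ge\log n+3$, and suppose that $K=n/(ps)\ge2$. Then
\[
        \left(\frac{1}{33\,K\log K}\right)^{n/4}
        \le\Adv(n,p,s)\le
        \left(\frac{2^{16}}{K\log K}\right)^{n/4}.
\]
The second inequality also holds for algorithms with $s$ qubits of memory.
\end{theorem}

For example, one pass with $\Theta(\log n)$ bits achieves advantage $n^{-n/4}$ up to a factor $2^{O(n)}$, and no more. Constant advantage forces $K=O(1)$, which is the bound of~\cite{BZ}.

\subsection{An isoperimetric inequality}

Let $\Lambda$ be the exterior algebra of $\mathbb C^n$, and let $a_x^*$ be the operator $\psi\mapsto e_x\wedge\psi$, with adjoint $a_x$. An operator is \emph{even} if it preserves the parity of the degree. We write $S(\sigma)=-\tr(\sigma\ln\sigma)$ for the entropy of a positive semidefinite operator of trace one.

\begin{theorem}[Isoperimetry]
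\label{thm:iso}
Let $X$ be an even positive semidefinite operator on $\Lambda$ with $\tr X^2=1$, and put
\[
        \kappa=\frac1n\sum_{x=1}^n\tr(Xa_x^*Xa_x).
\]
If $\kappa>0$, then
\[
        S(X^2)\ge\frac{3}{32}\,n\kappa^2\ln\left(1+\frac8\kappa\right).
\]
\end{theorem}

The bound is tight up to a constant factor. Indeed, let $X^2$ be diagonal, with entries given by the distribution of $n$ independent bits of mean $\nu\le1/2$. Then $\kappa=\sqrt{\nu(1-\nu)}$ and the entropy is $\Theta(n\nu\ln(1/\nu))$.

For diagonal $X$, the theorem is a form of the Faber--Krahn inequality for the Boolean cube, studied by Friedman and Tillich~\cite{FT} and by Samorodnitsky~\cite{Samorodnitsky}. Beigi~\cite{Beigi} proved a version for depolarizing noise on qubits. For general $X$, the signs in the wedge product are essential. Without them, an operator of rank two, built from the sum of the even basis vectors and the sum of the odd ones, would have $\kappa=1/4$.

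The logarithmic Sobolev inequalities of Gross~\cite{Gross} and of Carlen and Lieb~\cite{CL} concern the same quadratic form, but give no entropy bound when $\kappa$ is small. Related entropy minimization problems arise in the recent work of Salek et al.~\cite{Salek} and of Adesso~\cite{Adesso} on fermionic entanglement of formation. We do not know of an earlier form of Theorem~\ref{thm:iso}.

\subsection{The leading constant}

Write $R_p(n)$ for the least space of a randomized $p$-pass algorithm that computes the sign with error at most $1/3$ on every input.

\begin{theorem}[Explicit constants]
\label{thm:constants}
For all sufficiently large $n$ and every $p\ge1$,
\[
        \frac{0.39\,n}{4p-1}\le R_p(n)\le\left\lceil\frac n{2p}\right\rceil+2,
\]
and the upper bound is attained deterministically. For one pass,
\[
        0.13n\le R_1(n)\le0.46n.
\]
\end{theorem}

A natural guess for the one-pass constant is $1/2$, because $n$ invertible anticommuting matrices need dimension $2^{\lfloor n/2\rfloor}$. The last inequality refutes this guess for randomized algorithms. We do not determine the exact constant, and we do not know whether $1/2$ is optimal for deterministic algorithms.

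\paragraph{AI Usage.}
The results and the text of this paper were produced by an AI model.

\paragraph{Organization.}
Section~\ref{sec:overview} sketches the proofs, and Section~\ref{sec:preliminaries} fixes the model and the notation. Section~\ref{sec:algorithms} gives two algorithms. Section~\ref{sec:iso} proves Theorem~\ref{thm:iso}, and Section~\ref{sec:reduction} uses it to complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:constants} proves Theorem~\ref{thm:constants}.

\section{Overview}
\label{sec:overview}

\paragraph{Predicting the sign with Pfaffians.}
Divide the values into intervals of length $g$. The inversions between different intervals can be counted modulo two with one bit per interval. Inside an interval, we read the values two at a time and multiply the corresponding entries of a fixed skew-symmetric sign matrix. The correlation of this product with the sign is a normalized Pfaffian, which can be at least $g^{-g/4}$. We hold at most one value per interval, so we can afford $g=\Theta(K\log K)$.

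\paragraph{From streams to operators of low rank.}
For the converse, feed the algorithm independent uniform values $x_1,\ldots,x_n$. The product $e_{x_n}\wedge\cdots\wedge e_{x_1}$ vanishes unless they form a permutation, and otherwise it records the sign. We condition the partial product at time $t$ on the memory state, and let $\rho_t$ be the second-moment matrix of the resulting vector. Its rank is at most the number of states. A large advantage means that the norm of $\rho_t$ decays slowly. The normalized sum of these matrices then has small rank and large $\kappa$, which Theorem~\ref{thm:iso} forbids.

\paragraph{Entropy from splitting.}
To prove Theorem~\ref{thm:iso}, we represent $X$ by a vector on $[n]$ and a second index set $R$. We split each coordinate of $[n]$ into two, with weights $t$ and $1-t$, and differentiate the entropy in $t$. The derivative involves certain operators $C_P$, one for each set $P$ of indices. Anticommutation makes these operators superadditive. We use this twice: to show that the part of weight $t$ has $C_P=O(t)$ on the relevant vectors, and to show that adding $R$ increases $C_P$. The resulting gain has order $n\kappa^2/(t+\kappa)$, and its integral supplies the logarithm.

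\section{Preliminaries}
\label{sec:preliminaries}

We write $\log$ for the logarithm in base two and $H$ for the binary entropy in bits. Inner products are linear in the second argument. For operators, $\|A\|_2^2=\tr(A^*A)$, and $A\preceq B$ means that $B-A$ is positive semidefinite. The logarithm of a positive semidefinite operator is taken on its range.

\paragraph{The model.}
An $s$-bit algorithm has at most $2^s$ states after each input value, and its last state determines an output in $\{-1,1\}$. Its transitions and output may depend arbitrarily on the pass, the position, and a random string that is not charged to the memory. We extend the transitions arbitrarily to sequences that are not permutations. Charging for the pass and position counters would add $O(\log n)$ bits to our algorithms.

Given an algorithm, we may draw a uniform $\tau\in S_n$, run the algorithm on $\tau(\pi_1),\ldots,\tau(\pi_n)$, and multiply its output by $\sgn(\tau)$. The new advantage on every input equals the old advantage on a uniform input. Conversely, for any input distribution, the random string can be fixed without decreasing the advantage.

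\paragraph{The exterior algebra.}
For a finite ordered set $U$, let $\Lambda_U$ be the exterior algebra of $\mathbb C^U$. It has the orthonormal basis $e_I=\bigwedge_{x\in I}e_x$, for $I\subseteq U$, with the factors in increasing order. The degree of $e_I$ is $|I|$. A vector is \emph{even} or \emph{odd} if all its terms have degrees of that parity, and an operator is \emph{odd} if it reverses parity. An isometry $\mathbb C^U\to\mathbb C^{U'}$ extends to an isometry $\Lambda_U\to\Lambda_{U'}$ that preserves wedge products. The operators $a_x$ have norm one and satisfy
\[
        a_xa_y+a_ya_x=0,\qquad a_xa_y^*+a_y^*a_x=\delta_{xy}.
\]

For $P\subseteq U$ with complement $\bar P$, the map $u\otimes v\mapsto u\wedge v$ identifies $\Lambda_P\otimes\Lambda_{\bar P}$ with $\Lambda_U$. An \emph{operator on $P$} is an operator $O$ on $\Lambda_P$, acting on $\Lambda_U$ by $O(u\wedge v)=(Ou)\wedge v$. These are exactly the polynomials in $a_x,a_x^*$ with $x\in P$. Hence, for disjoint $P$ and $Q$, odd operators on $P$ anticommute with odd operators on $Q$, and even operators on $P$ commute with all operators on $Q$.

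\section{Algorithms for Parity}
\label{sec:algorithms}

Both algorithms in this section divide the work among the passes as in~\cite{BZ}: an inversion is handled in the pass that is responsible for its smaller value. Put $n'=2\lfloor n/2\rfloor$. The smaller value of every inversion lies in $[n']$.

\subsection{One bit for every two values}

The first algorithm is a streaming form of the Jordan--Wigner representation of the Clifford algebra by matrices of dimension $2^{n/2}$. See W\l odarczyk~\cite{Wlodarczyk} for another algorithmic use of such representations.

\begin{proposition}
\label{prop:pairs}
The parity of the number of inversions in any sequence of distinct values from $[n]$ can be computed deterministically in $p$ passes with $\lceil n/(2p)\rceil+2$ bits.
\end{proposition}

\begin{proof}
Divide $[n']$ into the pairs $\{2i-1,2i\}$, and assign at most $\lceil n/(2p)\rceil$ consecutive pairs to each pass. For each pair of the current pass, keep the parity $b_i$ of the number of its values seen so far. Keep also the parity of the number of values seen above all these pairs, and an answer bit.

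Suppose that a value $x$ of pair $i$ arrives. The stored bits give the parity of the number of earlier values larger than $2i$. If $x=2i$, this accounts for all inversions ending at $x$. If $x=2i-1$, then $x$ has not appeared before, so $b_i$ tells us whether $2i$ has appeared. In both cases we can update the answer bit, and we then flip $b_i$.
\end{proof}

\subsection{Predicting the sign in smaller space}

The next lemma uses the second-moment identity of Godsil and Gutman~\cite{GG}.

\begin{lemma}
\label{lem:pfaffian}
For every even $g\ge2$, there is a skew-symmetric $g\times g$ matrix $A$, with entries $\pm1$ off the diagonal, such that
\[
        \E_{y\in S_g}\Bigl[\sgn(y)\prod_{i=1}^{g/2}A_{y_{2i-1},y_{2i}}\Bigr]\ge g^{-g/4}.
\]
\end{lemma}

\begin{proof}
Let $M=(g-1)(g-3)\cdots1\le g^{g/2}$ be the number of perfect matchings of $[g]$. By the definition of the Pfaffian, the expectation equals $\Pf(A)/M$. Choose the entries above the diagonal as independent uniform signs. The $M$ monomials of the Pfaffian are orthonormal, so some choice has $|\Pf(A)|\ge\sqrt M$. Negating the first row and column, if needed, makes the Pfaffian positive.
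\end{proof}

\begin{proposition}
\label{prop:predict}
Under the assumptions of Theorem~\ref{thm:main}, $\Adv(n,p,s)\ge(33K\log K)^{-n/4}$.
\end{proposition}

\begin{proof}
Set
\[
        g=\min\{2\lceil16K\log K\rceil,\,n'\},
        \qquad
        r=\left\lfloor\frac{s-2}{\log(g+1)}\right\rfloor.
\]
Since $K\ge2$, we have $g\le33K\log K$ and $g+1\le K^8$. Since $s-2\ge\log(n+1)$ and $s\ge4$, we have $r\ge1$ and
\[
        r\ge\frac{s}{4\log(g+1)}\ge\frac{s}{32\log K}.
\]
For either value of $g$, it follows that $prg\ge n'$. We can therefore divide $[n']$ into intervals of even length at most $g$, and assign at most $r$ consecutive intervals to each pass.

Each interval of the current pass has a register, which is empty or holds one of its values. When a value $y$ of the interval arrives, we store it if the register is empty. If the register holds $x$, we multiply the answer by $A_{x,y}$ and empty the register. Here $A$ is the matrix of Lemma~\ref{lem:pfaffian}, indexed by the interval.

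A register is occupied exactly when an odd number of values of its interval have arrived. With one more bit for the values above the intervals of the pass, we can thus multiply the answer by $-1$ for every inversion that is not inside a single interval. The algorithm has at most $4(g+1)^r\le2^s$ states.

In a uniform permutation, the relative orders inside the intervals are independent and uniform. The advantage is therefore the product of the expectations in Lemma~\ref{lem:pfaffian}, which is at least $g^{-n/4}$.
\end{proof}

\section{Isoperimetry in the Exterior Algebra}
\label{sec:iso}

We first define the superadditive operators and prove an inequality for the matrix logarithm. We then apply both to the derivative of an entropy. Bounding entropy through its derivative along a flow goes back to Stam~\cite{Stam}, and was brought to quantum systems by K\"onig and Smith~\cite{KS}.

\subsection{A superadditive family of operators}

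Fix an even unit vector $\Psi\in\Lambda_U$ and a set $P\subseteq U$. Applying the singular value decomposition separately to the even-even and odd-odd parts of $\Psi$ gives a \emph{Schmidt decomposition}
\[
        \Psi=\sum_k\sqrt{\lambda_k}\,u_k\wedge v_k,\qquad\lambda_k>0.
\]
Here $(u_k)$ and $(v_k)$ are orthonormal in $\Lambda_P$ and $\Lambda_{\bar P}$, and $u_k,v_k$ have the same parity. The operator $\sigma_P=\sum_k\lambda_ku_ku_k^*$ is characterized by $\tr(\sigma_PO)=\ip\Psi{O\Psi}$ for all operators $O$ on $P$.

Extend the two families to orthonormal bases $(u_i)$ and $(v_j)$ whose vectors are each even or odd. Set $\alpha_k=\beta_k=\lambda_k$ for the original vectors, and $\alpha_i=0$, $\beta_j=0$ for the added ones. Define an operator $C_P$ on the \emph{odd} subspace of $\Lambda_U$ by
\begin{equation}
\label{eq:C}
        C_P(u_i\wedge v_j)=\frac{\beta_j}{\alpha_i+\beta_j}\,u_i\wedge v_j,
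\end{equation}
with the convention $0/0=0$. Thus $0\preceq C_P\preceq1$. Since $v_j\wedge u_i=\pm u_i\wedge v_j$, the operator $C_{\bar P}$ has the same eigenvectors, with eigenvalues $\alpha_i/(\alpha_i+\beta_j)$.

The next lemma shows in particular that $C_P$ does not depend on the choice of bases. Its proof adds $OO^*$ to $O^*O$ to exploit anticommutation. This device is used by Christiansen~\cite{Christiansen}, who traces it to Bell.

\begin{lemma}
\label{lem:superadditive}
For every odd vector $\xi$,
\begin{equation}
\label{eq:variational}
        \ip\xi{C_P\xi}=\max_O\Bigl(2\re\ip\xi{O\Psi}-\|O\Psi\|^2-\|O^*\Psi\|^2\Bigr),
\end{equation}
where $O$ ranges over the odd operators on $P$. Consequently, $C_{P\cup Q}\succeq C_P+C_Q$ for disjoint $P$ and $Q$.
\end{lemma}

\begin{proof}
Write $O_{ik}=\ip{u_i}{Ou_k}$ and $\xi_{ij}=\ip{u_i\wedge v_j}\xi$. The entry $O_{ik}$ is arbitrary when $u_i,u_k$ have opposite parities, and is zero otherwise. The expression to be maximized is
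\[
        2\re\sum_{i,\;k:\,\alpha_k>0}\overline{\xi_{ik}}\,O_{ik}\sqrt{\alpha_k}
        -\sum_{i,k}(\alpha_i+\alpha_k)|O_{ik}|^2.
\]
Optimizing each entry separately gives $\sum_{i,\,k:\,\alpha_k>0}|\xi_{ik}|^2\alpha_k/(\alpha_i+\alpha_k)$, which is $\ip\xi{C_P\xi}$.

Now let $O_1$ and $O_2$ be maximizers for $P$ and $Q$, and put $O=O_1+O_2$. Both $O_1$ and $O_1^*$ anticommute with $O_2$ and $O_2^*$, so
\[
        O^*O+OO^*=(O_1^*O_1+O_1O_1^*)+(O_2^*O_2+O_2O_2^*).
\]
Hence $O$ attains the value $\ip\xi{C_P\xi}+\ip\xi{C_Q\xi}$ in the maximization for $P\cup Q$.
\end{proof}

\subsection{An inequality for the matrix logarithm}

\begin{lemma}
\label{lem:log}
Let $A,B,D$ be positive semidefinite operators with $D\succeq A+B^2$, and let $\xi$ lie in the range of $A$. Then $\ip\xi{(\ln D-\ln A)\xi}\ge0$, and
\[
        \ip\xi{B\xi}^2\le\frac43\,\ip\xi{(A+B^2)\xi}\,\ip\xi{(\ln D-\ln A)\xi}.
\]
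\end{lemma}

\begin{proof}
The vector $\xi$ also lies in the range of $D$. By adding $\delta$ to both $A$ and $D$ and letting $\delta\to0$, we may assume that $A$ is positive definite. Since the logarithm is operator monotone, we may also assume that $D=A+B^2$.

For $u\ge0$, put $G_u=(D+u)^{-1}$. Two applications of the resolvent identity give
\[
        (A+u)^{-1}-G_u=G_uB^2G_u+G_uB^2(A+u)^{-1}B^2G_u\succeq G_uB^2G_u.
\]
The integral of the left side over $u\ge0$ is $\ln D-\ln A$. Therefore
\[
        \ip\xi{(\ln D-\ln A)\xi}\ge\int_0^\infty\|BG_u\xi\|^2\,du.
\]
As $u$ goes from $0$ to $\infty$, the vector $uG_u\xi$ goes from $0$ to $\xi$, with derivative $DG_u^2\xi$. Differentiating the quadratic form of $B$ along this path, we obtain
\begin{align*}
        \ip\xi{B\xi}
        &=2\re\int_0^\infty\ip{uDG_u^2\xi}{BG_u\xi}\,du\\
        &\le2\left(\int_0^\infty\|uDG_u^2\xi\|^2\,du\right)^{1/2}
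        \left(\int_0^\infty\|BG_u\xi\|^2\,du\right)^{1/2}.
\end{align*}
For $d>0$ we have $\int_0^\infty u^2d^2(d+u)^{-4}\,du=d/3$. Hence the first integral in the last line equals $\ip\xi{D\xi}/3$, and squaring proves the lemma.
\end{proof}

\subsection{Splitting the coordinates}

Let $X$ be as in Theorem~\ref{thm:iso}. By continuity, it suffices to treat positive definite $X$, and we assume this for the rest of the section. Write $X^2=\sum_k\lambda_k\phi_k\phi_k^*$, where $(\phi_k)$ is an orthonormal basis of $\Lambda$ whose vectors are each even or odd.

Let $L,N,R$ be three new disjoint copies of $[n]$. A superscript indicates the copy to which a vector or an operator belongs. Define the even unit vector
\[
        \Psi=\sum_k\sqrt{\lambda_k}\,\phi_k\wedge\phi_k^R\in\Lambda_{[n]\cup R}.
\]
For $0\le t\le1$, let $V_t:\Lambda_{[n]\cup R}\to\Lambda_{L\cup N\cup R}$ be the isometry induced by
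\[
        e_x\mapsto\sqrt t\,e_x^L+\sqrt{1-t}\,e_x^N,\qquad e_x^R\mapsto e_x^R.
\]
Put $\Psi_t=V_t\Psi$ and $\xi_x=V_ta_x\Psi$. The vectors $\xi_x$ depend on $t$. They are odd, have norm at most one, and satisfy
\begin{equation}
\label{eq:xi}
        a_x^L\Psi_t=\sqrt t\,\xi_x,\qquad a_x^N\Psi_t=\sqrt{1-t}\,\xi_x.
\end{equation}
From now on, $C_P$ and $\sigma_P$ refer to the vector $\Psi_t$.

\begin{lemma}
\label{lem:small}
For $0<t<1$ and every $x$, we have $\ip{\xi_x}{C_L\xi_x}\le2t$.
\end{lemma}

\begin{proof}
Put $J=\lfloor1/t\rfloor\ge1/(2t)$. Take new copies $L_1,\ldots,L_J,N'$ of $[n]$, and let $W$ be the isometry that fixes each $e_x^R$ and is otherwise induced by
\[
        e_x\mapsto\sqrt t\sum_{j=1}^Je_x^{L_j}+\sqrt{1-Jt}\,e_x^{N'}.
\]
Let $C'_P$ denote the operators~\eqref{eq:C} for the vector $W\Psi$, and put $\eta=Wa_x\Psi$.

For each $j$ we have $W=W_jV_t$, where the isometry $W_j$ fixes each $e_y^R$ and maps
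\[
        e_y^L\mapsto e_y^{L_j},\qquad e_y^N\mapsto\frac{We_y-\sqrt t\,e_y^{L_j}}{\sqrt{1-t}}.
\]
The last vector has no component in $L_j$. Hence $W_jO=O'W_j$ for every operator $O$ on $L$, where $O'$ is its copy on $L_j$. By~\eqref{eq:variational}, it follows that $\ip\eta{C'_{L_j}\eta}=\ip{\xi_x}{C_L\xi_x}$. Superadditivity now gives
\[
        J\,\ip{\xi_x}{C_L\xi_x}\le\ip\eta{C'_{L_1\cup\cdots\cup L_J}\eta}\le1.\qedhere
\]
\end{proof}

Let $f(t)=S(\sigma_L)$. This function is continuous on $[0,1]$, with $f(0)=0$ and $f(1)=S(X^2)$.

\begin{lemma}
\label{lem:derivative}
On $(0,1)$, the function $f$ is continuously differentiable, each $\xi_x$ lies in the range of $C_L$, and
\[
        f'(t)+f'(1-t)=G(t)+G(1-t),
        \quad\text{where}\quad
        G(t)=\sum_{x=1}^n\ip{\xi_x}{(\ln C_{L\cup R}-\ln C_L)\xi_x}.
\]
\end{lemma}

\begin{proof}
The terms of $\Psi_t$ with no index in $N$ are obtained from $\Psi$ by multiplying the terms of degree $d$ in $[n]$ by $t^{d/2}$. As $X$ is positive definite, their coefficients form an invertible $2^n\times2^n$ matrix. Thus $\sigma_L$ is positive definite. It follows that $f$ is smooth, with
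\[
        f'(t)=-\tr(\sigma_L'\ln\sigma_L)=-2\re\ip{\Psi_t}{(\ln\sigma_L)\Psi_t'}.
\]
A coefficient of $\Psi_t$ with $d$ indices in $L$ and $d'$ indices in $N$ is a constant multiple of $t^{d/2}(1-t)^{d'/2}$. Hence
\[
        \Psi_t'=\sum_{x=1}^n\left(\frac{(a_x^L)^*a_x^L}{2t}-\frac{(a_x^N)^*a_x^N}{2(1-t)}\right)\Psi_t.
\]
The operator $\ln\sigma_L$ is even, so it commutes with $(a_x^N)^*$. Using~\eqref{eq:xi}, we get
\[
        f'(t)=\sum_{x=1}^n\left(\ip{\xi_x}{(\ln\sigma_L)\xi_x}
        -\frac1t\tr\bigl(\sigma_L(\ln\sigma_L)(a_x^L)^*a_x^L\bigr)\right).
\]
Take a Schmidt decomposition $\Psi_t=\sum_k\sqrt{\alpha_k}\,u_k\wedge v_k$ for $P=L$. Here $(u_k)$ is already a basis of $\Lambda_L$. By~\eqref{eq:xi},
\[
        \xi_x=\sum_{i,k}c_{ik}\,u_i\wedge v_k,\qquad c_{ik}=\sqrt{\alpha_k/t}\,\ip{u_i}{a_x^Lu_k}.
\]
The summand for $x$ in $f'(t)$ is therefore $\sum_{i,k}|c_{ik}|^2(\ln\alpha_i-\ln\alpha_k)$. On an odd vector $u_i\wedge v_k$, the operators $C_{N\cup R}$ and $C_L$ have the positive eigenvalues $\alpha_i/(\alpha_i+\alpha_k)$ and $\alpha_k/(\alpha_i+\alpha_k)$. So $\xi_x$ lies in both ranges, and
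\[
        f'(t)=\sum_x\ip{\xi_x}{(\ln C_{N\cup R}-\ln C_L)\xi_x}.
\]
Exchanging $L$ and $N$ has the same effect as replacing $t$ by $1-t$. Thus, with all vectors and operators on the right taken at $t$,
\begin{align*}
        f'(1-t)&=\sum_x\ip{\xi_x}{(\ln C_{L\cup R}-\ln C_N)\xi_x},\\
        G(1-t)&=\sum_x\ip{\xi_x}{(\ln C_{N\cup R}-\ln C_N)\xi_x}.
\end{align*}
Both sides of the claimed identity now consist of the same four terms.
\end{proof}

\subsection{Completing the inequality}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Put $w_{ik}=\frac1n\sum_x|\ip{\phi_i}{a_x\phi_k}|^2$, so that $\kappa=\sum_{i,k}w_{ik}\sqrt{\lambda_i\lambda_k}$. Define
\[
        b=\sum_{i,k}w_{ik}\sqrt{\lambda_i\lambda_k}\,\frac{\lambda_k}{\lambda_i+\lambda_k}.
\]
The unitary $\Gamma=\prod_x(a_x+a_x^*)$ satisfies $\Gamma^*a_x\Gamma=\pm a_x^*$. Replacing $X$ by the even operator $\Gamma X\Gamma^*$ therefore exchanges $w_{ik}$ and $w_{ki}$. This preserves $\kappa$ and the entropy, and replaces $b$ by $\kappa-b$. We may thus assume that $b\ge\kappa/2$.

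Let $C^0$ and $B^0$ be the operators on the odd subspace of $\Lambda_{[n]\cup R}$ with eigenvectors $\phi_i\wedge\phi_k^R$ and respective eigenvalues
\[
        \frac{\lambda_i}{\lambda_i+\lambda_k}
        \qquad\text{and}\qquad
        \frac{\sqrt{\lambda_i\lambda_k}}{\lambda_i+\lambda_k}.
\]
Then $C^0$ is the operator~\eqref{eq:C} for the set $R$ and the vector $\Psi$. Fix $0<t<1$. Since $OV_t=V_tO$ for every operator $O$ on $R$, formula~\eqref{eq:variational} gives $C_R=V_tC^0V_t^*$. Put $B=V_tB^0V_t^*$. Comparing eigenvalues, and expanding $a_x\Psi$ in the eigenvectors, shows that
\[
        B^2\preceq C_R,\qquad B^2\preceq B/2,\qquad\sum_x\ip{\xi_x}{B\xi_x}=nb.
\]

Lemma~\ref{lem:superadditive} gives $C_{L\cup R}\succeq C_L+B^2$. We apply Lemma~\ref{lem:log} to each $\xi_x$, with $A=C_L$ and $D=C_{L\cup R}$. Summing with the Cauchy--Schwarz inequality, and then using Lemma~\ref{lem:small}, we obtain
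\[
        (nb)^2\le\frac43\,G(t)\sum_x\ip{\xi_x}{(C_L+B^2)\xi_x}
        \le\frac43\,G(t)\,n\left(2t+\frac b2\right).
\]
That is, $G(t)\ge3nb^2/(8t+2b)$. Integrate the identity of Lemma~\ref{lem:derivative} over $[\delta,1-\delta]$, divide by two, and let $\delta\to0$. This gives
\[
        S(X^2)=f(1)-f(0)\ge\int_0^1\frac{3nb^2}{8t+2b}\,dt=\frac38\,nb^2\ln\left(1+\frac4b\right).
\]
The right side increases with $b$, and $b\ge\kappa/2$.
\end{proof}

\section{The Advantage of a Streaming Algorithm}
\label{sec:reduction}

We first show that a certain kind of sequence of low-rank operators decays quickly. We then construct such a sequence from a classical algorithm, and finally from a quantum one.

\subsection{Decay of operators of low rank}

\begin{lemma}
\label{lem:decay}
Let $\rho_0,\ldots,\rho_n$ be positive semidefinite operators on $\Lambda$ of rank at most $w$, where $\rho_t$ is supported on the vectors of degree $t$. Suppose that $\tr\rho_0=1$ and
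\begin{equation}
\label{eq:step}
        \rho_{t+1}\preceq\frac1n\sum_{x=1}^na_x^*\rho_ta_x\qquad(0\le t<n).
\end{equation}
If $K\ge2$ and $(n+1)w\le2^{3n/K}$, then
\[
        \frac{n^n}{n!}\sqrt{\tr\rho_n}\le\left(\frac{64e^4}{K\log K}\right)^{n/4}.
\]
\end{lemma}

\begin{proof}
We may assume that $\rho_n\ne0$, and then every $\rho_t$ is nonzero. Apply Theorem~\ref{thm:iso} to
\[
        X=\frac1{\sqrt{n+1}}\sum_{t=0}^n\frac{\rho_t}{\|\rho_t\|_2}.
\]
Taking the trace of~\eqref{eq:step} against $\rho_{t+1}$ gives $\frac1n\sum_x\tr(\rho_{t+1}a_x^*\rho_ta_x)\ge\|\rho_{t+1}\|_2^2$. The spaces of degree $0$ and $n$ are one-dimensional, so $\|\rho_0\|_2=1$ and $\|\rho_n\|_2=\tr\rho_n$. By the inequality of arithmetic and geometric means,
\[
        \kappa\ge\frac1{n+1}\sum_{t=0}^{n-1}\frac{\|\rho_{t+1}\|_2}{\|\rho_t\|_2}
        \ge\frac n{n+1}(\tr\rho_n)^{1/n}.
\]
Hence $\tr\rho_n\le e\kappa^n$.

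The rank of $X$ is at most $2^{3n/K}$, so $S(X^2)\le(3n/K)\ln2$. Theorem~\ref{thm:iso} now gives
\[
        \kappa^2\log(1+8/\kappa)\le32/K.
\]
Since $\kappa\le1$, this implies $\kappa^2\le32/K$, and so $8/\kappa\ge\sqrt K$. Substituting this back gives $\kappa^2\le64/(K\log K)$. The lemma follows from $n^n/n!\le e^{n-1}$.
\end{proof}

\subsection{Classical memory}
\label{sec:classical}

Let $F:[n]^n\to\{-1,1\}$ be the output of a deterministic $p$-pass, $s$-bit algorithm. Let $z$ be a guess for its states at the ends of the first $p-1$ passes. Given $z$, we can run all $p$ passes simultaneously and check the guess at the end. Let $F_z$ equal $F$ if the guess is correct, and zero otherwise. Then $F_z$ is computed in one pass with $2^{ps}$ states, and
\begin{equation}
\label{eq:guess}
        F=\sum_zF_z,\qquad\sum_zF_z^2=1,
\end{equation}
where the sums have at most $2^{(p-1)s}$ terms.

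\begin{proof}[Proof of Theorem~\ref{thm:main} for classical algorithms]
The first inequality is Proposition~\ref{prop:predict}. For the second, fix the random string and a guess $z$. Run the one-pass algorithm for $F_z$ on independent uniform values $x_1,\ldots,x_n\in[n]$, and let $Z_t$ be its state at time $t$. Define
\[
        v_t=e_{x_t}\wedge\cdots\wedge e_{x_1},\qquad
        m_t=\E[v_t\mid Z_t],\qquad
        \rho_t=\E[m_tm_t^*].
\]
The vector $m_t$ takes at most $w=2^{ps}$ values, so $\rho_t$ has rank at most $w$.

The state $Z_{t+1}$ is a function of $Z_t$ and $x_{t+1}$, and $x_{t+1}$ is independent of the past. Therefore
\[
        m_{t+1}=\E[a_{x_{t+1}}^*m_t\mid Z_{t+1}].
\]
Jensen's inequality, applied to $|\ip y{m_{t+1}}|^2$ for each fixed vector $y$, gives~\eqref{eq:step}. Also, $(n+1)w\le2^{3ps}=2^{3n/K}$, so Lemma~\ref{lem:decay} applies.

The values form a permutation $\pi$ with probability $n!/n^n$. In that case $v_n=(-1)^{\binom n2}\sgn(\pi)e_{[n]}$, and otherwise $v_n=0$. Since $F_z$ is a function of $Z_n$ and $|F_z|\le1$,
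\[
        \Bigl|\E_{\pi\in S_n}[F_z(\pi)\sgn(\pi)]\Bigr|
        =\frac{n^n}{n!}\bigl\|\E[F_zm_n]\bigr\|
        \le\frac{n^n}{n!}\sqrt{\tr\rho_n}
        \le\left(\frac{64e^4}{K\log K}\right)^{n/4}.
\]
There are at most $2^{ps}\le4^{n/4}$ guesses, and $4\cdot64e^4<2^{16}$.
\end{proof}

\subsection{Quantum memory}

A quantum algorithm keeps a state of $s$ qubits. For each input value it applies an arbitrary quantum channel, which may depend on the value, the position, and the pass. It ends with a two-outcome measurement. Let $F$ be its expected output, as a function of the input sequence.

\begin{proof}[Proof of Theorem~\ref{thm:main} for quantum algorithms]
Between consecutive passes, expand the memory state as $\tau=\sum_P\tr(P\tau)P/2^s$, where $P$ ranges over the $4^s$ Pauli matrices. Each $P/2^s$ is a signed average of pure states. Thus $F$ is a linear combination of functions $F'$, with coefficients of total absolute value at most $4^{(p-1)s}$, where each $F'$ is the expectation of an observable of norm at most one after a single pass on $ps$ qubits.

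Fix such an $F'$. Use the same independent values and vectors $v_t$ as above, and let $\tau_t$ be the memory state given $x_1,\ldots,x_t$. Consider the form $\E\tr(\tau_tO^*O')$ on operators acting on the memory. An operator in its null space satisfies $\tr(\tau_tO)=0$ for every input. Choose an orthonormal basis $(O_j)$ modulo this null space, and put
\[
        m_{t,j}=\E[\tr(\tau_tO_j)v_t],\qquad\rho_t=\sum_jm_{t,j}m_{t,j}^*.
\]
Then $\rho_t$ has rank at most $w=4^{ps}$, and for every vector $y$,
\begin{equation}
\label{eq:quantum}
        \ip y{\rho_ty}=\max_O\ \E\Bigl[2\re\bigl(\tr(\tau_tO)\ip y{v_t}\bigr)-\tr(\tau_tO^*O)\Bigr].
\end{equation}
In particular, $\tr\rho_0=1$.

Let $O$ be a maximizer at time $t+1$, and let $O_x$ be its image under the adjoint of the channel applied to the value $x$ at that time. Condition on $x_{t+1}=x$. Then $\tr(\tau_{t+1}O)=\tr(\tau_tO_x)$ and $\ip y{v_{t+1}}=\ip{a_xy}{v_t}$. The Schwarz inequality for unital completely positive maps gives $\tr(\tau_{t+1}O^*O)\ge\tr(\tau_tO_x^*O_x)$. The conditional expectation in~\eqref{eq:quantum} is thus at most $\ip{a_xy}{\rho_ta_xy}$, and averaging over $x$ proves~\eqref{eq:step}.

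At time $n$, taking $y=e_{[n]}$ and optimizing over multiples of the final observable gives $\|\E[F'v_n]\|^2\le\tr\rho_n$. We still have $(n+1)w\le2^{3ps}$, so Lemma~\ref{lem:decay} bounds the correlation of $F'$ with the sign as before. Finally, $4^{(p-1)s}\le16^{n/4}$ and $16\cdot64e^4<2^{16}$.
\end{proof}

\section{Explicit Constants for Bounded Error}
\label{sec:constants}

The constant in Theorem~\ref{thm:iso} is too small to give a good numerical bound for error $1/3$. We obtain a better one by advancing the operators $\rho_t$ in six large steps. We then show how randomness reduces the space of Proposition~\ref{prop:pairs}.

\subsection{A fourth-moment inequality}

The following estimate is a Hilbert--Schmidt bound for fermionic reduced density matrices, of the kind conjectured by Carlen, Lieb, and Reuvers~\cite{CLR}. Bounds of the same order were proved by Christiansen~\cite{Christiansen} for $b=2$ and by Visconti~\cite{Visconti} for every fixed $b$. We need $b$ proportional to $d$, and give a direct proof.

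\begin{lemma}
\label{lem:fourth}
Let $\psi\in\Lambda$ have degree $n-d$, and let $0<b<d$. Then
\[
        \Bigl\|\sum_{|I|=b}(e_I\wedge\psi)(e_I\wedge\psi)^*\Bigr\|_2^2
        \le\frac{d^d}{b^b(d-b)^{d-b}}\,\|\psi\|^4.
\]
\end{lemma}

\begin{proof}
Define a vector $\phi$ of degree $d$ by $\ip{e_T}\phi=\ip{e_{[n]}}{e_T\wedge\psi}$. Then $\|\phi\|=\|\psi\|$. For $|I|+|J|=d$, put $M_{IJ}=\ip{e_I\wedge e_J}\phi$, and let $M_j$ be the matrix of these entries with $|I|=j$. Row $I$ lists the coordinates of $e_I\wedge\psi$, up to signs that depend only on the column. The left side of the lemma is therefore $\|M_bM_b^*\|_2^2$.

Take a second copy $f_1,\ldots,f_n$ of the generators, and let $\Phi=\phi(e)\wedge\phi(f)$ be the product of the two copies of $\phi$. For real $\alpha,\beta$ with $\alpha^2+\beta^2=1$, let $Q$ be the unitary induced by $e_x\mapsto\alpha e_x+\beta f_x$ and $f_x\mapsto\alpha f_x-\beta e_x$. Expanding both factors gives
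\[
        Q\Phi=\sum_{I,J,I',J'}\alpha^{|I|+|I'|}\beta^{|J|}(-\beta)^{|J'|}M_{IJ}M_{I'J'}\;
        e_I\wedge f_J\wedge f_{I'}\wedge e_{J'}.
\]
Only terms with $|J|=|J'|$ contribute to $\ip\Phi{Q\Phi}$. In such a term, exchanging $f_J$ and $e_{J'}$ produces the sign $(-1)^{|J|}$, which cancels the sign in $(-\beta)^{|J'|}$. The inner product of $\Phi$ with $e_I\wedge e_{J'}\wedge f_{I'}\wedge f_J$ is $\overline{M_{IJ'}M_{I'J}}$. Hence
\[
        \sum_{j=0}^d\alpha^{2j}\beta^{2(d-j)}\|M_jM_j^*\|_2^2=\ip\Phi{Q\Phi}\le\|\psi\|^4.
\]
All terms are nonnegative. Keep the term $j=b$, and choose $\alpha^2=b/d$.
\end{proof}

\subsection{A lower bound from six blocks}

\begin{proposition}
\label{prop:six}
Let $\gamma=1+\frac34\log5-5H(1/10)=0.3964\ldots$. For every $p\ge1$,
\[
        (4p-1)R_p(n)\ge\gamma n-O(\log n),
\]
where the implied constant is absolute.
\end{proposition}

\begin{proof}
By fixing at most nine largest values, in increasing order, at the end of the input, we may assume that $n=10m$. Choose independent uniform subsets $I_1,\ldots,I_6$ of $[n]$, with $|I_1|=5m$ and $|I_2|=\cdots=|I_6|=m$. Stream these sets in order, listing each one increasingly. The number of choices, and the number of choices that partition $[n]$, are
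\[
        T=\binom n{5m}\binom nm^5\le2^{n(1+5H(1/10))}
        \qquad\text{and}\qquad
        T_0=\frac{n!}{(5m)!\,m!^5}\ge\frac{2^n5^{n/2}}{(n+1)^6}.
\]
Take an $s$-bit algorithm with error at most $1/3$. Fix its random string so that its output $F$ has advantage at least $1/3$ when the sets form a uniform partition. Put $v_i=e_{I_i}\wedge\cdots\wedge e_{I_1}$. Then $\|\E[Fv_6]\|\ge T_0/(3T)$.

Fix a guess $z$ as in~\eqref{eq:guess}, and put $w=2^{ps}$. Define $\rho_i$ as in Section~\ref{sec:classical}, conditioning $v_i$ on the state after block $i$. It has rank at most $w$. Writing $a_I^*\psi=e_I\wedge\psi$, the same application of Jensen's inequality gives
\[
        \rho_i\preceq\binom n{|I_i|}^{-1}\sum_{|I|=|I_i|}a_I^*\rho_{i-1}a_I.
\]
For $i=1$ the sum is the identity on degree $5m$, so $\tr\rho_1\le w/\binom n{5m}$. For $i=6$ the sum has the same trace as $\rho_5$, so $\tr\rho_6\le\tr\rho_5/\binom nm$.

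For $2\le i\le5$, put $j=7-i$. Apply Lemma~\ref{lem:fourth}, with $d=jm$ and $b=m$, to each eigenvector of $\rho_{i-1}$. The triangle inequality gives
\[
        \tr\rho_i\le\sqrt w\,\|\rho_i\|_2
        \le\sqrt w\,\binom nm^{-1}\left(\frac{j^j}{(j-1)^{j-1}}\right)^{m/2}\tr\rho_{i-1}.
\]
Multiplying the six bounds yields $\tr\rho_6\le w^35^{n/4}/T$.

By Cauchy--Schwarz, $\|\E[F_zv_6]\|^2\le\E[F_z^2]\tr\rho_6$. By~\eqref{eq:guess}, $\sum_z\E[F_z^2]^{1/2}\le2^{(p-1)s/2}$. Summing over $z$ and squaring, we obtain
\[
        \frac19\le2^{(p-1)s}\,w^3\,5^{n/4}\,\frac T{T_0^2}\le(n+1)^{12}\,2^{(4p-1)s-\gamma n}.\qedhere
\]
\end{proof}

\subsection{Fewer than \texorpdfstring{$n/2$}{n/2} bits}

The one-bit protocol for two players~\cite{Berendsohn,BZ} lets an algorithm erase its bitmap once. We use this at a different time for each of many intervals of values. At every moment, some bitmaps are then sparse enough to be compressed.

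\begin{proposition}
\label{prop:restart}
For every $\varepsilon>0$, there is a randomized one-pass algorithm with error $o(1)$ on every input that uses at most $(c+\varepsilon)n$ bits for large $n$, where
\[
        c=\frac16+\frac{8-\pi}{24\ln2}=0.4587\ldots.
\]
\end{proposition}

\begin{proof}
Appending $n+1$ if needed, assume that $n$ is even. By the random relabeling in Section~\ref{sec:preliminaries}, assume that the input is uniform. Fix a large constant $r$, and divide $[n]$ into $r$ intervals of even length $n/r+O(1)$. A counter for each interval lets us account for the inversions between different intervals.

Consider interval $j$. Let $y_1,\ldots,y_\ell$ be the ranks of its values within the interval, in order of arrival. Suppose that the first $d$ of them arrive by time $t_j=\lfloor jn/r\rfloor$. Then
\[
        \inv(y)=\inv(y_1,\ldots,y_d)+\inv(y_{d+1},\ldots,y_\ell)+\sum_{i=1}^d(y_i-i).
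\]
We add the last sum to a common answer bit as its terms arrive. We handle the other two terms by the one-pass algorithm of Proposition~\ref{prop:pairs}, using a bitmap of $\ell/2$ bits that is reset at time $t_j$.

At time $\tau n$, this bitmap depends on the set of the last $\theta_jn$ input values, where $\theta_j=\tau$ before the reset and $\theta_j=\tau-t_j/n$ after it. This set is uniform among sets of its size. If instead each value belonged to it independently with probability $\theta_j$, the bits would be independent with mean $q_j=2\theta_j(1-\theta_j)$. The independent sample has size exactly $\theta_jn$ with probability at least $1/(n+1)$. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ every bitmap has weight within $n^{2/3}$ of $q_j\ell/2$ at all times. If this fails, the algorithm moves to an absorbing state.

Put $h(\theta)=H(2\theta(1-\theta))$. The logarithm of the number of remaining states at time $\tau n$ is at most $\frac n{2r}\sum_jh(\theta_j)+o(n)$. For large $r$ and $n$, uniformly in $\tau$, this is at most
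\[
        \frac n2\left((1-\tau)h(\tau)+\int_0^\tau h(\theta)\,d\theta\right)+\varepsilon n.
\]
The expression in parentheses has derivative $(1-\tau)h'(\tau)$, so it is largest at $\tau=1/2$. Since $h(1/2)=1$ and $h$ is symmetric about $1/2$, its maximum is $\frac12+\frac12\int_0^1h$. With $q=2\theta(1-\theta)$, integration by parts gives
\[
        -\int_0^1q\ln q\,d\theta=\frac59-\frac{\ln2}3,
        \qquad
        -\int_0^1(1-q)\ln(1-q)\,d\theta=\frac79-\frac\pi6.
\]
Hence $\frac14+\frac14\int_0^1h=c$.
\end{proof}

By Newman's sampling argument~\cite{Newman}, the relabeling can be drawn from a fixed list of polynomial length. Charging for the random string would therefore add only $O(\log n)$ bits here.

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
The lower bounds follow from Proposition~\ref{prop:six}, since $\gamma>0.39$. The upper bounds follow from Propositions~\ref{prop:pairs} and~\ref{prop:restart}.
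\end{proof}

\end{document}
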